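\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bk}{\bar k}
\newcommand{\eps}{\varepsilon}
\newcommand{\eF}{\epsilon_{\rm F}}
\newcommand{\kF}{k_{\rm F}}
\newcommand{\Rc}{R_{\rm c}}

\begin{document}

\title{Hypernetted-chain theory of a Bose gas solved up to unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the optimized Jastrow hypernetted-chain equations for a dilute Bose gas with a hard-core van der Waals potential, from weak coupling up to and including unitarity. We prove that a solution exists and compute its energy, chemical potential, contact, structure factor and condensate fraction, with error bounds that are uniform in the scattering length $a$. The solution has an effective scattering length $\alpha$ fixed by $\alpha/a+n\alpha^5/b^2=1$, where $b$ is an explicit length of the order of the interaction range. At unitarity the chemical potential is $6\pi\hbar^2n^{4/5}b^{2/5}/m$ to leading order. In the zero-range limit this branch of the theory therefore has $\beta=-1$, instead of the value $\beta\simeq-0.2$ obtained earlier by extrapolation. We also prove that near resonance the solution is not a local minimum of the energy.
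\end{abstract}

\maketitle

\section{Introduction}

Bose gases can now be brought close to a Feshbach resonance, and even held at unitarity for a short time \cite{navon,makotyn}. Simulations find that their true ground state there is a self-bound liquid \cite{piatecki,carlson}, so the gas of atoms is a metastable branch. Its chemical potential is commonly written as $\mu=(1+\beta)\eF$, with $\eF=\hbar^2\kF^2/2m$ and $\kF=(6\pi^2n)^{1/3}$. Predictions for $\beta$ are widely scattered \cite{cowell,song,lee,heugten,rossi}. The Jastrow calculations among them give $\beta\simeq1.93$ \cite{cowell} and $\beta\simeq0.17$ \cite{rossi}. In these, and in the related work of Ref.~\cite{sze}, the node of the pair function saturates at a distance of order $n^{-1/3}$. That distance is set by a healing condition, and is not found by optimizing the pair function.

Diederix, van Heijst and Stoof \cite{dhs} proposed to carry out the optimization, using the hypernetted-chain approximation (HNC/0). Their numerical minimization converged for $\kF a\lesssim0.5$, where it reproduced the Lee-Huang-Yang (LHY) energy \cite{lhy}. By extrapolation they estimated $\beta\simeq-0.2$ and a contact $\mathcal C\simeq10.3\,n^{4/3}$. They left open what the theory gives at unitarity, and whether the loss of convergence has a numerical or a physical cause.

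In this paper we solve the theory analytically for $n\Rc^3\ll1$, where $\Rc$ is the core radius, with no restriction on how large $\kF a$ is. The equations are standard \cite{campbell,lantto} and have been solved numerically for dilute gases \cite{mazzanti,egger}, but we know of no earlier existence proof and of no solution for the resonant atomic branch. The closest rigorous work concerns a different closure, Lieb's simple equation, for a fixed repulsive potential \cite{cjl,bahri}. All our statements are about the HNC/0 theory and not about the exact many-body spectrum.

We begin in Sec.~\ref{sec:one} with a one-parameter estimate that displays the mechanism. In Sec.~\ref{sec:hnc} we set up the full equations and determine the sign of the one coefficient that controls the resonance. In Sec.~\ref{sec:sol} we construct the solution and derive its properties, which are collected in Sec.~\ref{sec:res}.

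\section{One-parameter theory}\label{sec:one}

We set $\hbar=m=1$, write $\hat u=\F[u]$ for the Fourier transform, and abbreviate $\int_{\bm k}=\int d^3k/(2\pi)^3$. All functions are radial. Let $g=\psi^2=1+h$ be the pair distribution function, where $\psi$ is real and may change sign. The structure factor is $S=1+s$ with $s=n\hat h$. In HNC/0 the Jastrow factor is
\begin{equation}\label{f}
f=\psi\,e^{-N/2},\qquad \hat N=s^2/nS .
\end{equation}
Inserting this into the energy per particle $\frac n2\int g\,(V-\frac12\Delta\ln|f|)$ of Ref.~\cite{dhs} and integrating by parts gives
\begin{equation}\label{e}
e=\frac n2\,Q-\frac1{8n}\int_{\bm k}k^2\frac{s^3}{S},\qquad Q=\int\left(|\nabla\psi|^2+V\psi^2\right).
\end{equation}

Suppose that $\psi\simeq1-\gamma/r$ outside the potential, with a free amplitude $\gamma\gg\Rc$. Then $Q\simeq4\pi(2\gamma-\gamma^2/a)$. At short distances $g\simeq\gamma^2\phi^2$, where $\phi$ is the resonant two-body wave function normalized to $1/r$. At large momenta $s\simeq n\gamma^2\F[\phi^2]$ is small, so that
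\begin{equation}\label{kappa}
e\simeq2\pi n\Big(2\gamma-\frac{\gamma^2}a\Big)-\frac{2\pi}3\kappa n^2\gamma^6,\qquad
\kappa\equiv\frac3{16\pi}\int_{\bm k}k^2\,\F[\phi^2]^3 .
\end{equation}
Since $\F[1/r^2]=2\pi^2/k$, the integral would diverge quadratically for a zero-range potential, and $\kappa$ is of order $\Rc^{-2}$. For $\kappa>0$ the energy is stationary at the positive root $\gamma=\alpha$ of
\begin{equation}\label{quintic}
\frac\alpha a+\kappa n\alpha^5=1 .
\end{equation}
The stationary point is a maximum in $\gamma$. At unitarity $\alpha=(\kappa n)^{-1/5}$, which lies far above the range and far below the interparticle distance.

This estimate is only heuristic. It suggests, however, that $n\alpha^3$ stays small for every $a$, and this is what makes a controlled solution possible.

\section{Hypernetted-chain equations near a resonance}\label{sec:hnc}

\subsection{Optimization condition}

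Varying Eq.~(\ref{e}) gives
\begin{equation}\label{EL}
(-\Delta+V+w)\psi=0,\qquad \hat w=-\frac{k^2}{4n}(2S+1)\Big(1-\frac1S\Big)^2,
\end{equation}
with $\psi=0$ in the core and $\psi\to1$ at infinity. This is the standard form \cite{lantto}; the version printed in Ref.~\cite{dhs} differs from it in some factors.

In terms of the particle-hole interaction $U=\frac12\Delta g-w$, the second equation is equivalent to
\begin{equation}\label{ph}
S=(1+z)^{-1/2},\qquad \hat w=-\hat U\,\Phi(z),\qquad z=\frac{4n\hat U}{k^2},\qquad \Phi(z)=1+\frac{2(S-1)}z .
\end{equation}
Conversely, let $S$ and $w$ be defined from a given $U$ by Eq.~(\ref{ph}). If $U=\frac12\Delta\psi^2-w$, then $S-1=n\hat h$. It therefore suffices to satisfy this relation together with the differential equation in Eq.~(\ref{EL}).

On the set $\Omega=\{|z|\le\frac12\}\cup\{|\arg z|\le\frac\pi4\}$ the function $\Phi$ is holomorphic and $\Phi=\frac34z+O(z^2)$. Both $\Phi$ and $\partial\hat w/\partial\hat U=S^3-1$ are $O(\min(1,|z|))$ there.

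\subsection{Potential with resonance}\label{sec:pot}

From now on $\Rc=1$. We fix a number $M\ge1$ and assume
\begin{equation}\label{hyp}
V=\infty\ \ (r<1),\qquad |V|\le Mr^{-6}\ \ (r>1),\qquad 1/M\le a\le\infty,\qquad\kappa\ge1/M .
\end{equation}
The constants in $\lesssim$ and $O(\cdot)$ depend only on $M$.

Integrating $u''=Vu$ inward from infinity gives two solutions, $v=1+O(r^{-4})$ and $y=r+O(r^{-3})$. The scattering length is defined by $1/a=v(1)/y(1)$. The Wronskian $y'v-yv'=1$ then implies $|y(1)|\gtrsim1$. Define
\[
\phi_a=\frac{v-y/a}{r}\ \ (r>1),\qquad\phi_a=0\ \ (r\le1),\qquad\phi=\phi_a+\frac1a .
\]
Thus $\phi=1/r+O(r^{-4})$, and this $\phi$ defines $\kappa$ in Eq.~(\ref{kappa}) for every $a$.

The radial measure $\nu=-\Delta\phi/4\pi$ has total mass one and a finite second moment. Because $(r\phi_a)'=-1/y(1)$ at $r=1$, it acts as
\begin{equation}\label{nu}
\int\zeta\,d\nu=\frac{\zeta(1)}{y(1)}-\int_1^\infty V\phi_a\,\zeta\,r^2dr .
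\end{equation}

\subsection{Sign of the three-body coefficient}\label{sec:sign}

We now show that $\kappa>0$ at the first resonance of any potential with $V\le0$ outside the core. There $v(1)=0$ and $v>0$ for $r>1$, so $v$ is concave and increases to one.

Let $p=v^2/r$ for $r>1$ and $p=0$ otherwise, and let $\tilde p=\int p\,e^{ikr}dr$. Then $\F[\phi^2]=4\pi\,{\rm Im}\,\tilde p/k$, and $\kappa=6\int_0^\infty k({\rm Im}\,\tilde p)^3dk$. We use $4({\rm Im}\,\tilde p)^3=3\,{\rm Im}(\tilde p^2\tilde p^*)-{\rm Im}\,\tilde p^3$. The last term does not contribute, because the one-dimensional convolution $p*p*p$ vanishes near the origin. Parseval's identity gives
\begin{equation}\label{kappa2}
\kappa=\frac{9\pi}2\int p\,(p*p)'\,dr .
\end{equation}

Since $v^2$ is increasing, $p$ is an average, with the probability measure $d(v^2)$, of functions $p_R$ that equal $1/r$ for $r>R$ and vanish otherwise. It is therefore enough to show that $T_1+T_2+T_3>0$, where $T_3=\int p_{R_3}(p_{R_1}*p_{R_2})'dr$ and $T_1,T_2$ are its cyclic permutations. For $r>R_1+R_2$ we have
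\[
p_{R_1}*p_{R_2}=\frac{\Lambda(r)}r,\qquad\Lambda(r)=\ln\frac{(r-R_1)(r-R_2)}{R_1R_2}.
\]
With $\sigma=\max(R_3,R_1+R_2)$, an integration by parts gives
\[
2T_3=I(R_1,\sigma)+I(R_2,\sigma)-\frac{\Lambda(\sigma)}{\sigma^2},\qquad I(R,\sigma)=\int_\sigma^\infty\frac{dr}{r^2(r-R)}>\frac1{2\sigma^2}.
\]
If the $R_i$ obey the triangle inequalities, the logarithms vanish and each $T_i$ is positive. Otherwise we may rescale so that $R_3=1>R_1+R_2$. Using $I(1,1+R)=\ln(1+1/R)-1/(1+R)$ we find
\[
2\sum_iT_i=\sum_{i=1,2}\Big[I(R_i,1)+I(R_i,1+R_i)-\frac1{1+R_i}+\ln\frac{1+R_i}{1-R_i}\Big].
\]
This is positive, because $\frac12+\frac12(1+R)^{-2}\ge(1+R)^{-1}$.

The coefficient $\kappa$ is continuous in $V$ in the norm $\sup r^6|V|$. Hence Eq.~(\ref{hyp}) holds, with a suitable $M$, at and just beyond the first resonance of the potential $-C_6/r^6$ used in Ref.~\cite{dhs}.

Farther from resonance, where $a\le M$, the condition on $\kappa$ can be dropped. One replaces $\kappa$ by $\max(\kappa,1/M)$ in Eq.~(\ref{quintic}), and the difference is absorbed in the error terms below.

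\section{Solution of the equations}\label{sec:sol}

The linear operator $-\Delta+V$ is singular at resonance, so we treat the amplitude $\gamma$ as a separate unknown, as in a Lyapunov-Schmidt reduction.

\subsection{Scales and basic estimates}

Let $\alpha$ solve Eq.~(\ref{quintic}) and let $n$ be small. Then $\alpha\gtrsim1$ and $n\alpha^5\lesssim1$. Define
\begin{equation}\label{scales}
\lambda=\kappa n\alpha^5,\qquad\xi=(n\alpha)^{-1/2},\qquad\eps=n\alpha^4+\sqrt{n\alpha^3},\qquad\delta=n\alpha^4+n\alpha^3\ln\xi .
\end{equation}
Note that $\alpha/\xi=\sqrt{n\alpha^3}$. Using $\ln\xi\le\alpha+\xi/\alpha$ one finds
\[
\eps^2\lesssim\delta\lesssim\eps\lesssim n^{1/5},\qquad\eps\,n\alpha^5\lesssim\delta .
\]

We need the weights
\[
\bk=\min(k,1),\qquad\Gamma=\alpha+\alpha^2\bk,\qquad\omega=\min(1,n\Gamma/k^2).
\]
Splitting the momentum axis at $1/\xi$ and at $1$ gives
\begin{equation}\label{W}
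\Gamma\omega\lesssim W_1+W_2,\qquad W_1=\frac\alpha{1+k^2\xi^2},\qquad W_2=\frac{n\alpha^4}{(1+k)^2},
\end{equation}
and, for integrals over $0<k<\infty$,
\begin{equation}\label{ints}
\int\Gamma\omega\,dk\lesssim\eps,\qquad\int\bk\,\Gamma\omega\,dk\lesssim\delta,\qquad\alpha^2\!\int\bk\,\omega\,dk\lesssim\delta,\qquad\alpha\!\int\bk\,\Gamma\omega\,dk\lesssim\delta+n\alpha^5 .
\end{equation}

We measure functions with $\|u\|_X=\sup k^2(1+k)|\hat u|$. If $u$ decays and $\Delta u$ is a radial measure, then $\|u\|_X\lesssim\int(1+1/r)|\Delta u|$. In particular $\|\phi\|_X\lesssim1$. Products obey
\begin{align}
k^2|\F[u_1u_2]|&\lesssim\bk\,\|u_1\|_X\|u_2\|_X,\label{c1}\\
k^2|\F[u_1u_2]|&\lesssim\eps\,\|u_2\|_X&&\text{if }k^2|\hat u_1|\lesssim W_1,\label{c2}\\
|\F[wu]|&\lesssim\eps\,(1+k)^{-7/4}\|u\|_X&&\text{if }|\hat w|\lesssim\Gamma\omega .\label{c3}
\end{align}
These follow from the convolution integral over $\bm p$.
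\begin{itemize}
\item For Eq.~(\ref{c1}) with $k\le1$, use $\int d^3p\,p^{-2}|\bm k-\bm p|^{-2}=\pi^3/k$. For $k\ge1$, restrict by symmetry to $|\bm k-\bm p|\ge p$, which bounds the convolution by a multiple of $k^{-3}\ln(2+k)$.
\item For Eq.~(\ref{c2}), use $k^2\le2p^2+2|\bm k-\bm p|^2$ and $\int d^3p\,W_1(p)|\bm k-\bm p|^{-2}\lesssim\alpha/\xi$.
\item For Eq.~(\ref{c3}) with $k\le1$, use the last bound and its analog $n\alpha^4$ for $W_2$. For $k\ge1$, use $W_1+W_2\lesssim n\alpha^4/p^2$, which gives $n\alpha^4k^{-2}\ln(2+k)$.
\end{itemize}

\subsection{Fixed-point form of the equations}

The unknowns are a number $\gamma$ and two radial functions $A(k)$ and $\hat q(k)$, all allowed to be complex. We take them in the unit ball of the norm
\begin{equation}\label{ball}
\max\left\{\frac{|\gamma-\alpha|}{L^3\eps\alpha},\ \sup\frac{|A|}{L^2\eps\Gamma},\ \sup\frac{(1+k)^{7/4}|\hat q|}{L\eps\alpha}\right\}.
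\end{equation}
Here $L$ is a large constant, chosen later, and $n$ is so small that $L^4\eps\le1$. Until $L$ is fixed, the implied constants do not depend on it.

\emph{Particle-hole interaction.} Let $\theta(r)$ be a smooth step from $0$ at $r\le1$ to $1$ at $r\ge2$. Put
\[
\psi_\gamma=-\gamma\phi_a+(1-\gamma/a)\theta,\qquad\chi_\gamma=\psi_\gamma-1=-\gamma\phi+(1-\gamma/a)(\theta-1),
\]
and define
\[
\hat U=\F[\tfrac12\Delta\psi_\gamma^2]+A,\qquad P=-\tfrac12k^2\gamma^2\F[\phi^2].
\]
We have $-k^2\hat\chi_\gamma=4\pi\gamma+O(\alpha\bk^2)$. Applying Eq.~(\ref{c1}) to $\chi_\gamma^2$ gives $|P|\lesssim\alpha^2\bk$ and
\begin{equation}\label{U}
|\hat U-4\pi\alpha-P|\lesssim L^3\eps\alpha+(\alpha+L^2\eps\alpha^2)\bk .
\end{equation}
For large $L$ and a small constant $c$, it follows that $|\hat U-4\pi\alpha|\le\alpha$ when $k\le c/\alpha$. When $k\ge c/\alpha$ we have $|z|\lesssim n\alpha^3\ll1$. In both cases $z\in\Omega$. Equation~(\ref{ph}) thus defines $w$, and $|\hat w|\lesssim\Gamma\omega$.

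\emph{Pair function.} Define $\zeta$ by $\hat\zeta=-(\hat w+\hat q)/k^2$, so that $\Delta\zeta=w+q$. By Eqs.~(\ref{W}) and (\ref{ints}),
\[
\|\zeta\|_\infty+\|\Delta\zeta\|_2\lesssim L\eps\alpha,
\]
and the same bound holds for $\zeta'(1)=\int_0^1r^2\Delta\zeta\,dr$.

Let $\eta$ solve $\eta''=V(\eta+r\zeta)$ on $r>1$, with $\eta$ and $\eta'$ vanishing at infinity. The Volterra equation gives $|\eta|\lesssim\|\zeta\|_\infty r^{-3}$. Put $\ell=\int\zeta\,d\nu$. Integrating the Wronskian of $\eta$ with $r\phi_a$ and using Eq.~(\ref{nu}) gives $\ell\,y(1)=\zeta(1)+\eta(1)$. Therefore
\[
\tau=-\zeta\ \ (r\le1),\qquad\tau=\eta/r-\ell\,(y/r-\theta)\ \ (r>1)
\]
is continuous and decays as $r^{-4}$. We define
\[
\psi=\psi_\gamma+\zeta+\tau,\qquad\chi=\psi-1 .
\]
This function vanishes in the core and tends to one. For $r>1$ it satisfies
\begin{equation}\label{mismatch}
(-\Delta+V)\psi=-(w+q)+(1-\gamma/a+\ell)\,(-\Delta+V)\theta .
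\end{equation}

The measure $\Delta\tau$ consists of $-\Delta\zeta$ in the core, a surface term of size $O(L\eps\alpha)$, and a density $O(L\eps\alpha r^{-6})$ outside. Hence $\|\tau\|_X\lesssim L\eps\alpha$. Splitting $\hat w$ according to Eq.~(\ref{W}), we obtain
\begin{equation}\label{split}
\zeta+\tau=\zeta_1+\zeta_2,\qquad k^2|\hat\zeta_1|\lesssim W_1,\qquad\|\zeta_2\|_X\lesssim L\eps\alpha,\qquad\|\chi\|_X\lesssim\alpha .
\end{equation}

\emph{The map.} With $J=\frac1{4\pi}\int\phi\,w\psi$ we set
\begin{equation}\label{map}
q_{\rm new}=w\chi,\qquad A_{\rm new}=\F[\tfrac12\Delta(\psi^2-\psi_\gamma^2)-w],\qquad\gamma_{\rm new}=\gamma-\frac{\alpha\,(\gamma/a+J-1)}{1+4\lambda}.
\end{equation}
At a fixed point $\Delta\zeta=w\psi$, so $\ell=-J$, and the last term of Eq.~(\ref{mismatch}) vanishes. Moreover $U=\frac12\Delta\psi^2-w$. A fixed point thus solves Eq.~(\ref{EL}).

\subsection{Existence}

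Equation~(\ref{c3}) gives $|\hat q_{\rm new}|\lesssim\eps\alpha(1+k)^{-7/4}$. Next,
\[
A_{\rm new}=\hat q+\F[\Delta\tau]-k^2\F\big[(\chi_\gamma+\tfrac12\zeta+\tfrac12\tau)(\zeta_1+\zeta_2)\big],
\]
so Eqs.~(\ref{c1}) and (\ref{c2}) give $|A_{\rm new}|\lesssim L\eps\Gamma$. It remains to evaluate
\[
4\pi J=\int w\phi-\gamma\int w\phi^2+\int w\phi\,(\chi+\gamma\phi).
\]

\emph{First term.} Let a subscript B denote the Bogoliubov values obtained from Eq.~(\ref{ph}) with $\hat U=4\pi\alpha$. By Eq.~(\ref{U}) and the bound on $\partial\hat w/\partial\hat U$,
\[
|\hat w-\hat w_{\rm B}|\lesssim\omega\,(L^3\eps\alpha+\alpha^2\bk).
\]
Also $\hat\phi=4\pi[1+O(\bk^2)]/k^2$ and $\int_0^\infty\Phi(x^{-2})dx=4/3$. With Eq.~(\ref{ints}) we find
\[
\frac1{4\pi}\int w\phi=\frac1{2\pi^2}\int_0^\infty\hat w_{\rm B}\,dk+O(L^3\eps^2+\delta)=-\frac{32}{3\sqrt\pi}\sqrt{n\alpha^3}+O(L^3\eps^2+\delta).
\]

\emph{Second term.} We have
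\[
|\hat w+3nP^2/k^2|\lesssim\omega\,(\alpha+L^2\eps\Gamma).
\]
For $k\le1/\xi$ this holds because both terms on the left are $O(\alpha)$. For $k\ge1/\xi$ it follows from $\Phi=\frac34z+O(z^2)$, Eq.~(\ref{U}) and $\Gamma\omega\lesssim\alpha$. Integrating against $\gamma\F[\phi^2]=O(\alpha\bk/k^2)$ gives
\begin{equation}\label{wphi2}
-\gamma\int w\phi^2=4\pi\kappa n\gamma^5+O(L^2\delta).
\end{equation}

\emph{Third term.} The function $\chi+\gamma\phi$ is the sum of $\zeta_1$ and a function with $X$ norm $O(1+L\eps\alpha)$. For any $u$, Eqs.~(\ref{ints})--(\ref{c2}) then give
\begin{equation}\label{third}
\Big|\int w\,u\,(\chi+\gamma\phi)\Big|\lesssim\|u\|_X\int\Gamma\omega\,[\eps+(1+L\eps\alpha)\bk]\,dk\lesssim L\delta\,\|u\|_X .
\end{equation}

Altogether,
\begin{equation}\label{J}
J=\kappa n\gamma^5-\frac{32}{3\sqrt\pi}\sqrt{n\alpha^3}+O(L^2\delta+L^3\eps^2).
\end{equation}
The derivative of $\gamma/a+\kappa n\gamma^5$ at $\gamma=\alpha$ is $(1+4\lambda)/\alpha$. The term linear in $\gamma-\alpha$ therefore cancels in Eq.~(\ref{map}), and
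\[
|\gamma_{\rm new}-\alpha|\lesssim\alpha(L^6\eps^2+L^2\eps)\lesssim L^2\eps\alpha .
\]

The map thus sends the unit ball of Eq.~(\ref{ball}) into a ball of radius $O(1/L)$. We now fix $L$ so that this radius is at most $1/4$.

The map is holomorphic, since it is built from bounded multilinear operations and the pointwise holomorphic function $\Phi$. As in the Earle-Hamilton theorem \cite{earle}, Cauchy's estimate then bounds its derivative by $1/2$ on the ball of radius $1/2$. It is a contraction there, so it has exactly one fixed point in the unit ball, and iteration converges to it.

The fixed point is real, because the map commutes with complex conjugation. Like the map, it is continuous in $V$ and analytic in $n$. Finally, Eq.~(\ref{J}) gives
\begin{equation}\label{gamma}
\gamma=\alpha\Big[1+\frac{32}{3\sqrt\pi}\frac{\sqrt{n\alpha^3}}{1+4\lambda}+O(\delta)\Big].
\end{equation}

\subsection{Energy and chemical potential}

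We first derive two exact formulas. The measure $\rho=\Delta(\chi_\gamma+\tau)=\Delta\psi-w\psi$ equals $V\psi$ outside the core, plus a surface term where $\psi=0$. Its mass is $4\pi\gamma$, because $\chi_\gamma+\tau=-\gamma/r+O(r^{-4})$. Hence
\[
Q=-\int\chi(\rho+w\psi)+\int\psi\rho=4\pi\gamma-\frac12\int wh-\frac12\int w\chi^2 .
\]
Inserting this and Eq.~(\ref{EL}) into Eq.~(\ref{e}) yields
\begin{equation}\label{exact}
e=2\pi n\gamma-\frac n4\int w\chi^2+\frac1{32\pi^2n}\int_0^\infty k^4H(z)\,dk,\qquad H=\frac{s^3}{S^2}.
\end{equation}
In $\mu=d(ne)/dn$ the terms containing $d\psi/dn$ cancel by Eq.~(\ref{EL}), so that
\begin{equation}\label{exactmu}
\mu=nQ+\frac n2\int wh=4\pi n\gamma-\frac n2\int w\chi^2 .
\end{equation}
Equation~(\ref{wphi2}), together with Eq.~(\ref{third}) for $u=\chi-\gamma\phi$, gives
\begin{equation}\label{wchi}
\int w\chi^2=-4\pi\kappa n\gamma^6+O(\alpha\delta).
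\end{equation}

For the last term of Eq.~(\ref{exact}), put $z'=z-z_{\rm B}$, $z_P=4nP/k^2$ and $Y=\eps\alpha+\alpha^2\bk$. By Eq.~(\ref{U}),
\[
|z'|\lesssim nY/k^2,\qquad|z'-z_P|\lesssim n(\alpha+\eps Y)/k^2 .
\]
We claim that replacing $H(z)$ by $H(z_{\rm B})-z_P^3/8$ changes $e$ by $O(n\alpha\delta)$.

For $k<1/\xi$ the derivative $H'$ is bounded. The error is then at most of order
\[
\int_0^{1/\xi}(k^2Y+n^2\alpha^6k)\,dk\lesssim n\alpha\delta .
\]
For $k>1/\xi$ we have $z_{\rm B}\lesssim1$, $z'=O(\eps)$ and $z'^2\lesssim z_{\rm B}$. Since $H=-z^3/8+O(z^4)$ and $H''=O(z)$,
\[
|H(z)-H(z_{\rm B})+z'^3/8|\lesssim z_{\rm B}^2|z'|+z_{\rm B}z'^2 .
\]
Including the replacement of $z'^3$ by $z_P^3$, the error is at most of order
\[
n^2\int_{1/\xi}^\infty\frac{\alpha^2Y+\alpha Y^2+\eps Y^3}{k^2}\,dk\lesssim n\alpha\,(\eps^2+\delta+\eps n\alpha^5)\lesssim n\alpha\delta .
\]
This proves the claim.

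The term $-z_P^3/8$ contributes $\pi\kappa n^2\gamma^6/3$. The Bogoliubov term follows from the elementary integral $\int_0^\infty x^4H(x^{-2})dx=-2/15$. We arrive at
\begin{equation}\label{efinal}
e=2\pi n\Big[\gamma+\frac23\kappa n\gamma^6-\frac{32}{15\sqrt\pi}\,\alpha\sqrt{n\alpha^3}+O(\alpha\delta)\Big].
\end{equation}

\subsection{Contact and structure factor}

We have $|1-\gamma/a|\lesssim\eps\alpha$ and $\|\zeta+\tau\|_\infty\lesssim\eps\alpha$. The construction therefore gives, uniformly in $r$,
\begin{equation}\label{short}
\psi=-\alpha\phi_a+O(\eps\alpha).
\end{equation}
At fixed distances $g$ is thus proportional to the square of the two-body wave function. The contact \cite{tan}, read off from $g$ as in Ref.~\cite{dhs}, is $\mathcal C=16\pi^2n^2g/\phi_a^2=16\pi^2n^2\alpha^2[1+O(\eps)]$.

Furthermore $|z'|\lesssim nY/k^2\lesssim\eps(1+z_{\rm B})$, so $S=S_{\rm B}[1+O(\eps)]$ for all $k$. In particular $S>0$ for $k>0$, and the sum rule $S(0)=0$ holds.

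\subsection{Condensate density}

We use the cluster formula of Ref.~\cite{dhs}, which is based on Ref.~\cite{ristig}. With $u=f-1$ it can be written as
\begin{equation}\label{n0}
\ln\frac n{n_0}=n\int_{\bm k}\Big(S\hat u^2+2s\,\hat u\,\F[u^2]+\frac s2\,\F[u^2]^2\Big).
\end{equation}
Equation~(\ref{f}) gives $k^2|\hat N|\lesssim\Gamma\omega$, and $|\hat N|\lesssim\alpha\xi/k$ for $k<1/\xi$. Hence $\|N\|_\infty\lesssim\eps$ and $\|N\|_2^2\lesssim\alpha^2\xi$, and
\[
u=\chi-N/2+O\big(\eps|\chi|+\eps|N|\big).
\]

We compare $\chi-N/2$ with the function $u_{\rm B}$ defined by $\hat u_{\rm B}=(1-1/S_{\rm B})/2n$, for which $\|u_{\rm B}\|_2^2\lesssim\alpha^2\xi$. For $k>1/\alpha$ both transforms are $O(\alpha/k^2)$. For $k<1/\alpha$ we use
\[
\hat\chi-\frac{\hat N}2=\frac{1-\sqrt{1+z}}{2n}-\frac12\F[\chi^2]=\hat u_{\rm B}+O\Big(\frac{Y}{k(k+1/\xi)}+\frac{\alpha^2}k\Big).
\]
Squaring and integrating gives $\|u-u_{\rm B}\|_2^2\lesssim\eps^2\alpha^2\xi+\alpha^3\lesssim\eps\alpha^2\xi$. The same estimates show that $\|\chi\|_2^2\lesssim\alpha^2\xi$.

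Next, $|s|\lesssim\omega$ and Eq.~(\ref{c1}) give $\int_{\bm k}|s|\,\F[\chi^2]^2\lesssim\eps\alpha^3$. In addition,
\[
|u^2-\chi^2|\lesssim\eps(|\chi|+\chi^2+|N|),\qquad\|\chi^2\|_2^2\lesssim\alpha^4\lesssim\alpha^2\xi .
\]
Thus $\int_{\bm k}|s|\,\F[u^2]^2\lesssim\eps^2\alpha^2\xi$, and the last two terms of Eq.~(\ref{n0}) are of relative order $\eps$. Up to a relative error $O(\eps^{1/2})$, what remains is the Bogoliubov integral
\[
n\int_{\bm k}S_{\rm B}\hat u_{\rm B}^2=\frac8{3\sqrt\pi}\sqrt{n\alpha^3}.
\]

\subsection{Stability}\label{sec:stab}

The bounds on $\hat w$ and $\hat q$ give $|\zeta(r)|\lesssim\eps+\eps\alpha\ln(2r)/r$ for $r\ge1$. For large $\alpha$ and $\alpha/2\le r\le2\alpha$, it follows that
\[
\psi=1-\alpha/r+O(\eps\ln\alpha+\alpha^{-3}).
\]
So $\psi$ has a node $r_0$ close to $\alpha$. The node is simple, because $\psi$ solves a linear second-order equation.

The energy depends only on $g$, so we may replace $\psi$ by $|\psi|$. Let $\vartheta_1\ge0$ be a narrow smooth bump at $r_0$, and let $\vartheta_2\ge0$ be a smooth bump supported where $\psi\neq0$. Consider $|\psi|+t\vartheta_1-c(t)\vartheta_2$, where $c(0)=0$ and $c(t)$ is chosen to keep the integral of $h$ fixed.

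The change in $S$ is $O(t\min(k^2,k^{-2}))$. For small $t$ we therefore retain $S(0)=0$ and $S>0$ for $k>0$. By Eq.~(\ref{EL}), only the kink of $|\psi|$ contributes to the first variation:
\begin{equation}\label{kink}
\frac{de}{dt}\Big|_{t=0}=-8\pi n\,r_0^2\,|\psi'(r_0)|\,\vartheta_1(r_0)<0 .
\end{equation}
The solution is stationary in $\psi$, but it is not a local minimum among admissible $g$.

\subsection{Results}\label{sec:res}

We insert Eqs.~(\ref{gamma}) and (\ref{wchi}) into Eqs.~(\ref{exactmu}) and (\ref{efinal}), and restore $\hbar$ and $m$.

\medskip\noindent
\textbf{Theorem.} \emph{For each $M$ there is an $n_*>0$ with the following property. If $V$ satisfies Eq.~(\ref{hyp}) and $n\Rc^3<n_*$, then the HNC/0 equations (\ref{EL}) have a solution with $S(0)=0$ and $S>0$ for $k>0$. It is unique in the neighborhood defined by Eq.~(\ref{ball}), and it is continuous in $V$ and $n$. With $\alpha$ from Eq.~(\ref{quintic}) and $\lambda=1-\alpha/a$,}
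\begin{align}
e&=\frac{2\pi\hbar^2n\alpha}m\Big[1+\frac23\lambda+\frac{128}{15\sqrt\pi}\sqrt{n\alpha^3}+O(\delta)\Big],\label{R1}\\
\mu&=\frac{4\pi\hbar^2n\alpha}m\Big[1+\frac12\lambda+\frac{1+3\lambda}{1+4\lambda}\,\frac{32}{3\sqrt\pi}\sqrt{n\alpha^3}+O(\delta)\Big],\\
\mathcal C&=16\pi^2n^2\alpha^2\,[1+O(\eps)],\\
S(k)&=\frac{k}{\sqrt{k^2+16\pi n\alpha}}\,[1+O(\eps)],\\
1-\frac{n_0}n&=\frac8{3\sqrt\pi}\sqrt{n\alpha^3}\,[1+O(\eps^{1/2})].
\end{align}
\emph{The errors $\eps$ and $\delta$ of Eq.~(\ref{scales}) are $O((n\Rc^3)^{1/5})$ uniformly in $a$, including $a=\infty$. If $a/\Rc$ is large enough and $n_*$ small enough, the solution has a node near $r=\alpha$ and is not a local minimum of the energy.}
\medskip

At fixed $a$ and low density we have $\alpha\to a$ and $\delta\ll\sqrt{na^3}$. Equation~(\ref{R1}) then proves the numerical observation of Ref.~\cite{dhs} that HNC/0 contains the LHY correction.

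At unitarity $\lambda=1$, and the LHY term is of the same order as the error. With $b=\kappa^{-1/2}$, given by Eq.~(\ref{kappa2}), the leading terms are
\begin{equation}\label{unit}
\alpha=\Big(\frac{b^2}n\Big)^{1/5},\qquad e=\frac{10\pi\hbar^2}{3m}\,n^{4/5}b^{2/5},\qquad\mu=\frac95\,e .
\end{equation}
In the customary units,
\begin{equation}\label{beta}
1+\beta\simeq\frac{12\pi}{(6\pi^2)^{4/5}}(\kF b)^{2/5}\simeq1.44\,(\kF b)^{2/5},\qquad
\frac{\mathcal C}{n^{4/3}}\simeq16\pi^2(nb^3)^{4/15},\qquad
1-\frac{n_0}n\simeq\frac{8(nb^3)^{1/5}}{3\sqrt\pi}.
\end{equation}
All three quantities vanish in the zero-range limit. The powers are small, however. For $\kF b=10^{-2}$ the leading term gives $1+\beta\simeq0.23$, which could easily be mistaken for a universal number.

The theorem also identifies two obstacles to the minimization of Ref.~\cite{dhs}, neither of them numerical. First, by Eq.~(\ref{kink}), a descent that is free to lift the node moves away from the solution. Second, the trial functions used there keep the node at $r=a$, while that of the solution is at $\alpha=a(1-\lambda)$. These two positions separate once $\kappa na^5\sim1$, that is, for $\kF a\sim2.3\,(\kF b)^{2/5}$. For $\kF b=10^{-2}$ this is about $0.4$, close to where convergence was lost. A quantitative comparison would require the core radius used in that calculation.

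\section{Conclusion}

We have constructed the atomic branch of the Jastrow hypernetted-chain theory continuously from weak coupling to unitarity, with controlled errors. The whole crossover is governed by the quintic equation (\ref{quintic}). The medium induces a short-range attraction, which shifts each pair away from resonance and keeps the gas weakly interacting. The zero-range limit of this branch has $\beta=-1$, so the extrapolated values $\beta\simeq-0.2$ and $\mathcal C\simeq10.3\,n^{4/3}$ are not universal constants of the theory. We have not excluded other solutions far from this branch, and we have proved $\kappa>0$ only near the first resonance.

The result should not be read as a prediction that real unitary bosons are ideal. The range enters through a three-body energy of order $n^2a^6/\Rc^2$, whereas the exact three-body problem gives a term of order $n^2a^4$ \cite{braaten}. Elementary diagrams first enter the energy at order $n^3$ and cannot remove this term, although they may change the exponents in Eq.~(\ref{unit}). This indicates that an optimized wave function for the unitary Bose gas needs explicit short-distance three-body correlations.

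\begin{thebibliography}{99}
\bibitem{navon} N. Navon \emph{et al.}, Phys. Rev. Lett. \textbf{107}, 135301 (2011).
\bibitem{makotyn} P. Makotyn, C. E. Klauss, D. L. Goldberger, E. A. Cornell, and D. S. Jin, Nat. Phys. \textbf{10}, 116 (2014).
\bibitem{piatecki} S. Piatecki and W. Krauth, Nat. Commun. \textbf{5}, 3503 (2014).
\bibitem{carlson} J. Carlson, S. Gandolfi, U. van Kolck, and S. A. Vitiello, Phys. Rev. Lett. \textbf{119}, 223002 (2017).
\bibitem{cowell} S. Cowell \emph{et al.}, Phys. Rev. Lett. \textbf{88}, 210403 (2002).
\bibitem{song} J. L. Song and F. Zhou, Phys. Rev. Lett. \textbf{103}, 025302 (2009).
\bibitem{lee} Y.-L. Lee and Y.-W. Lee, Phys. Rev. A \textbf{81}, 063613 (2010).
\bibitem{heugten} J. J. R. M. van Heugten and H. T. C. Stoof, arXiv:1302.1792.
\bibitem{rossi} M. Rossi, L. Salasnich, F. Ancilotto, and F. Toigo, Phys. Rev. A \textbf{89}, 041602(R) (2014).
\bibitem{sze} M. W. C. Sze, A. G. Sykes, D. Blume, and J. L. Bohn, arXiv:1802.02103.
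\bibitem{dhs} J. M. Diederix, T. C. F. van Heijst, and H. T. C. Stoof, Phys. Rev. A \textbf{84}, 033618 (2011); arXiv:1107.1369.
\bibitem{lhy} T. D. Lee, K. Huang, and C. N. Yang, Phys. Rev. \textbf{106}, 1135 (1957).
\bibitem{campbell} C. E. Campbell and E. Feenberg, Phys. Rev. \textbf{188}, 396 (1969).
\bibitem{lantto} L. J. Lantto and P. J. Siemens, Phys. Lett. B \textbf{68}, 308 (1977).
\bibitem{mazzanti} F. Mazzanti, A. Polls, and A. Fabrocini, Phys. Rev. A \textbf{67}, 063615 (2003).
\bibitem{egger} J. Egger, E. Krotscheck, and R. E. Zillich, J. Low Temp. Phys. \textbf{165}, 275 (2011).
\bibitem{cjl} E. A. Carlen, I. Jauslin, and E. H. Lieb, Pure Appl. Anal. \textbf{2}, 659 (2020).
\bibitem{bahri} M. E. H. Bahri and I. Jauslin, arXiv:2611.05293.
\bibitem{earle} C. J. Earle and R. S. Hamilton, Proc. Sympos. Pure Math. \textbf{16}, 61 (1970).
\bibitem{tan} S. Tan, Ann. Phys. \textbf{323}, 2971 (2008).
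\bibitem{ristig} M. L. Ristig and J. W. Clark, Phys. Rev. B \textbf{14}, 2875 (1976).
\bibitem{braaten} E. Braaten, H.-W. Hammer, and T. Mehen, Phys. Rev. Lett. \textbf{88}, 040401 (2002).
\end{thebibliography}

\end{document}
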